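\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{\mathbf E}}
\renewcommand{\Pr}{\operatorname{\mathbf{Pr}}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\hv}{\hat{\mathbf{v}}}
\newcommand{\FT}{\mathcal{F}^{(2)}}
\newcommand{\MT}{\mathcal{M}^{(2)}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\VCG}{\mathrm{VCG}}
\newcommand{\pr}[1]{{\downarrow #1}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\rd}[1]{\lfloor #1\rfloor}

\title{Optimal Competitive Auctions under Feasibility Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
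\maketitle

\begin{abstract}
We study prior-free revenue maximization when only certain sets of bidders can be served together. Hartline and Roughgarden proposed two benchmarks for such problems: the highest revenue of an auction that is optimal for some i.i.d.\ prior, and the revenue of the VCG auction with the best anonymous reserve. Beyond multi-unit auctions, earlier competitive analyses assumed that the bidders' roles in the constraint are assigned at random. We treat fixed, asymmetric constraints.

For every matroid of rank $k\ge2$, we show that the optimal competitive ratio against the reserve benchmark is exactly $\lambda_k$, the optimal ratio for digital goods with $k$ bidders, which tends to roughly $2.42$. The proof combines the Chen--Gravin--Lu characterization of attainable benchmarks with a new comparison inequality for equal-revenue distributions. Every matroid also admits a constant ratio against the stronger benchmark. For downward-closed constraints with at most $k$ winners no constant ratio is possible: the optimal ratio is $(1+o(1))\ln k$ for both benchmarks.
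\end{abstract}

\section{Introduction}

A seller who has no reliable statistics about her buyers needs a revenue guarantee that holds on every vector of bids. In the competitive framework~\cite{GHW01,GHKSW06}, such a guarantee is stated against a benchmark. A truthful auction is $\lambda$-competitive if its expected revenue is always at least a $1/\lambda$ fraction of the benchmark.

For digital goods, where any set of bidders may be served, the best guarantee is known. The standard benchmark $\FT$ is the highest revenue of a single price accepted by at least two bidders. Goldberg et al.~\cite{GHKS04} proved that with $k$ bidders no auction has a ratio below
\[
\lambda_k=1-\sum_{i=2}^k\left(\frac{-1}{k}\right)^{i-1}\frac{i}{i-1}\binom{k-1}{i-1},
\]
and Chen, Gravin and Lu~\cite{CGL14} proved that this ratio is attained. The sequence increases from $\lambda_2=2$ to roughly $2.42$.

Most sellers cannot serve every set of bidders. Buyers may need to be matched to compatible goods, or may compete for the links of a network. Hartline and Roughgarden~\cite{HR08} gave a general recipe for a benchmark in such problems: on each bid vector, take the highest revenue of any auction that is optimal for some i.i.d.\ prior. We denote this benchmark by $\G$. In~\cite{HR09} they put forward a simpler one, the revenue of the VCG auction with the best anonymous reserve price. We denote it by $\Res$. When the constraint is a matroid, VCG with a reserve is optimal for every regular i.i.d.\ prior, so $\Res$ plays the role of $\G$ for regular priors. As usual, both benchmarks are evaluated after lowering the highest bid to the second highest. For digital goods both equal $\FT$.

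How well can these benchmarks be approximated? Multi-unit auctions admit constant ratios~\cite{GHKSW06,DH09}. For richer constraints, the literature following Hartline and Yan~\cite{HY11} made the problem symmetric by assigning the bidders to their roles at random, and even in that model the optimal ratios are unknown. To our knowledge, the question for a fixed asymmetric constraint has remained open. Our main result answers it exactly for $\Res$ in every matroid.

\medskip
\noindent\textbf{Theorem 1.} (Matroids) For every matroid of rank $k\ge2$, the optimal competitive ratio of a truthful auction with respect to $\Res$ is exactly $\lambda_k$.
\medskip

Thus the optimal ratio depends on the matroid only through its rank. The known technique of mixing VCG with a digital goods auction~\cite{CGL15} would give $\lambda_k+1$. Theorem 1 removes this additive loss entirely.

The proof rests on the key idea of~\cite{CGL14}. Instead of constructing an auction, one shows that it exists by checking an inequality for the equal-revenue distribution on every upward closed set. We reduce a matroid to a digital goods problem in which each bidder has his own known lower bound, which we call his \emph{floor}. The resulting benchmark is neither symmetric nor homogeneous in the bids, and the verification in~\cite{CGL14} uses both properties. We replace them by a comparison inequality (Claim~\ref{cl:comparison}), which says that equal floors are the worst case.

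The benchmark $\G$ also covers irregular priors, whose optimal auctions use ironing. We show that in a matroid, ironing acts like a price that is monotone in the floor. This links $\G$ to auctions with ordered bidders~\cite{LR12,BKK13}.

\medskip
\noindent\textbf{Theorem 2.} (Ironing) There is an absolute constant $C$ such that every matroid admits a truthful auction that is $C$-competitive with respect to $\G$.
\medskip

One might hope that constant ratios extend to all downward-closed constraints, as they do for the envy-free benchmark when roles are random~\cite{HY11}. They do not.

\medskip
\noindent\textbf{Theorem 3.} (Downward-closed constraints) Over downward-closed environments in which at most $k$ bidders can be served, the worst-case optimal competitive ratio is $\ln k\pm O(\ln\ln k)$, with respect to both $\Res$ and $\G$. The lower bound holds for both benchmarks when the seller must choose one of two disjoint markets. For $\G$ it also holds when the feasible sets are the matchings of a bipartite graph.
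\medskip

In particular, $\G$ admits a constant ratio under one matroid constraint, but not under the intersection of two.

\subsection{Related Work}

Competitive auctions for digital goods were introduced by Goldberg, Hartline and Wright~\cite{GHW01}. The work closest to ours is that of Chen, Gravin and Lu~\cite{CGL14}. We use their characterization theorem, and we follow their plan of removing the lowest bid and applying a correlation inequality to the term that this bid adds. Their results on limited supply give the case of Theorem 1 in which the matroid is uniform. In that case all floors are equal.

Devanur and Hartline~\cite{DH09} studied $\G$ for multi-unit auctions. Hartline and Yan~\cite{HY11} (see also~\cite{DHY15}) introduced permutation environments, in which roles are random, together with the envy-free benchmark. After improvements in~\cite{HH12,DHH13}, the best ratios known for that benchmark are due to Chen, Gravin and Lu~\cite{CGL15}. They obtain $\lambda_\ell+(\ell-2)/\ell$ for $\ell$ units, hence about $3.42$ for matroid permutation environments, and $6.51$ for downward-closed permutation environments. For fixed constraints, Dhangwatnotai, Roughgarden and Yan~\cite{DRY10} gave prior-independent auctions. Their guarantees hold in expectation over an unknown regular or monotone-hazard-rate prior, rather than on every bid vector.

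Leonardi and Roughgarden~\cite{LR12} introduced the monotone-price benchmark for ordered bidders. Bhattacharya et al.~\cite{BKK13} approximated it within a constant, and Theorem 2 is a reduction to their result. The upper bound in Theorem 3 uses the familiar device of a random price on a logarithmic scale (see, e.g.,~\cite{BBM08,MV08}). The lower bounds are the new part of that theorem.

\section{Preliminaries}

Each bidder $i$ has a private value $v_i\ge0$ for being served. An \emph{environment} is a downward-closed family of feasible sets of bidders, and its \emph{rank} is the largest size of a feasible set. We discard bidders who can never be served, so every singleton is feasible. In a \emph{matroid} environment the feasible sets are the independent sets of a matroid.

A deterministic auction serves a feasible set. It is \emph{truthful} if each bidder $i$ has a threshold in $[0,\infty]$ that depends only on the other bids $\bv_{-i}$, such that he wins above it, loses below it, and pays it when he wins. Losers pay nothing. A randomized auction is truthful if it is a distribution over deterministic truthful auctions. It is \emph{$\lambda$-competitive} with respect to a benchmark $f$ if its expected revenue is at least $f(\bv)/\lambda$ for all $\bv$. If such an auction exists, $f$ is \emph{$\lambda$-attainable}.

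A digital goods auction is specified by a distribution of prices for each $i$ and $\bv_{-i}$, and a bidder buys if his price is at most his bid. Drawing all prices as quantiles of one uniform random variable makes this a distribution over deterministic truthful auctions.

Let $\varphi:\R_{\ge0}\to\R$ be nondecreasing, and fix a priority order on the bidders. The \emph{$\varphi$-auction} discards the bidders with $\varphi(v_i)<0$ and serves a feasible set of the others that maximizes $\sum_i\varphi(v_i)$. It breaks ties lexicographically, in favor of including bidders of higher priority, and charges thresholds. In a matroid this is the greedy algorithm. Myerson's optimal auction for an i.i.d.\ prior is a $\varphi$-auction, with $\varphi$ the ironed virtual value~\cite{Mye81}. The VCG auction with reserve $r\ge 0$, denoted by $\VCG_r$, is the $\varphi$-auction with $\varphi(x)=x$ for $x\ge r$ and $\varphi(x)=-1$ for $x<r$.

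We write $v_{(1)}\ge v_{(2)}\ge\cdots$ for the sorted bids, and set $\hat v_i=\min(v_i,v_{(2)})$. We use the following benchmarks.
\begin{itemize}
\item $\G(\bv)$ is the supremum, over all $\varphi$ and all priority orders, of the revenue of the $\varphi$-auction on $\hv$.
\item $\Res(\bv)$ is the same supremum restricted to the auctions $\VCG_r$. Thus $\Res\le\G$.
\item $\FT(\bv)=\max_{j\ge2}\,j\cdot v_{(j)}$.
\item For bidders in a given order, $\MT(\bv)$ is the maximum of $\sum_i p_i\ind[v_i\ge p_i]$ over all prices with $v_{(2)}\ge p_1\ge p_2\ge\cdots\ge0$.
\end{itemize}

The \emph{equal-revenue distribution with floor $t>0$} has $\Pr[v\ge x]=t/x$ for $x\ge t$. In any dimension, $w$ denotes the measure with density $\prod_i v_i^{-2}$. For a set $S$ of bid vectors, $S_{\pr{i}}=\{\bv_{-i}:\bv\in S\}$ is its projection along coordinate $i$. We rely on three published results about digital goods.

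\begin{theorem}[Goldberg et al.~\cite{GHKS04}]\label{th:ghks}
For $k\ge2$ independent equal-revenue bids with floor $1$, we have $\E[\FT]=k\lambda_k$. No truthful auction for $k$ bidders has a competitive ratio below $\lambda_k$ with respect to $\FT$.
\end{theorem}

For the second result, let $\Lambda=\{(1+\delta)^j:0\le j\le N\}$ with $\delta>0$. For a vector $\bb$ with entries in $\Lambda$, let $\omega(\bb)$ be the probability that independent equal-revenue bids with floor $1$, rounded down to $\Lambda$, equal $\bb$.

\begin{theorem}[Chen, Gravin and Lu~\cite{CGL14}]\label{th:cgl}
A nonnegative nondecreasing benchmark $f$ on $\Lambda^k$ is $\lambda$-attainable if and only if every upward closed set $S\subseteq\Lambda^k$ satisfies
\[
\sum_{\bb\in S}\omega(\bb)f(\bb)\le\lambda\sum_{i=1}^k\ \sum_{\bb_{-i}\in S_{\pr{i}}}\omega(\bb_{-i}).
\]
\end{theorem}

\begin{theorem}[Bhattacharya et al.~\cite{BKK13}]\label{th:bkk}
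There is an absolute constant $c$ such that $\MT$ is $c$-attainable for any number of ordered bidders.
\end{theorem}

\section{From Matroids to Floors}\label{sec:reduction}

Fix a matroid of rank $k\ge2$ and a priority order. Let $W=W(\bv)$ be the basis chosen by the greedy algorithm, and let $A_s=\{j:v_j\ge s\}$. We recall that $W\cap A_s$ spans $A_s$ for every $s$. The \emph{floor} $t_i$ of bidder $i$ is the largest $s\ge0$ such that $A_s\setminus\{i\}$ spans $i$, or $0$ if there is no such $s$. It depends only on $\bv_{-i}$. We write $\bt=(t_i)_{i\in W}$ and collect some standard facts.

\begin{claim}\label{cl:greedy}
\begin{enumerate}
\item[(a)] If $v_i>t_i$ then $i\in W$, and if $v_i<t_i$ then $i\notin W$.
\item[(b)] For $i\in W$, the floor $t_i$ is the highest bid of a bidder $j\notin W$ such that $W-i+j$ is a basis, or $0$ if there is none.
\item[(c)] For fixed $\bv_{-i}$, all bids of $i$ that place him in $W$ lead to the same $W$ and the same $\bt$.
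\item[(d)] If $s\le v_{(2)}$ and $s$ exceeds the second highest bid in $W$, then $W\cap A_s$ consists of a single bidder $i$, and $t_i\ge s$.
\end{enumerate}
\end{claim}

\begin{proof}
(a) The greedy algorithm takes $i$ exactly when his predecessors do not span him. They are contained in $A_{v_i}\setminus\{i\}$, and they contain $A_s$ for every $s>v_i$.

(b) If $A_s\setminus\{i\}$ spans $i$, then it contains a bidder $j$ outside the span of $W-i$, and $W-i+j$ is a basis. Conversely, if $W-i+j$ is a basis, then the circuit in $W+j$ contains $i$. This circuit lies in $A_{v_j}$, so $t_i\ge v_j$.

(c) The bid $v_i$ does not affect comparisons among the bases that contain $i$, so $W$ is the same. By (b), $\bt$ is determined by $W$ and the bids outside $W$.

(d) The set $A_s$ has at least two elements and is spanned by $W\cap A_s$, which has at most one. Hence $W\cap A_s=\{i\}$, and any other element of $A_s$ spans $i$.
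\end{proof}

By (a), the auction $\VCG_0$ earns $\sum_{i\in W}t_i$. By (c), we may treat $W$ and $\bt$ as public and run any digital goods auction on $W$.

\begin{claim}\label{cl:lift}
Suppose that for every basis $W$ and every $\bt\in\R_{\ge0}^W$ we are given a truthful digital goods auction $\mathcal{A}_{W,\bt}$ for the bidders in $W$. Then some truthful auction for the matroid earns, on every $\bv$, at least the expected revenue of $\mathcal{A}_{W,\bt}$ on $\bv_W$, where $W$ and $\bt$ are those of $\bv$.
\end{claim}

\begin{proof}
For each bidder $i$, compute the pair $(W,\bt)$ that results when he bids above $t_i$. Let $p_i$ be the price that the corresponding auction offers him, given the other bids in that basis. It does not depend on $v_i$. Serve $i$ if $i\in W(\bv)$ and $v_i\ge p_i$, and charge him $\max(p_i,t_i)$. By Claim~\ref{cl:greedy}(a) this charge is his threshold. By Claim~\ref{cl:greedy}(c), all bidders in $W(\bv)$ receive their prices from the same auction.
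\end{proof}

We next bound the payments in an arbitrary $\varphi$-auction in terms of the floors. Define the nondecreasing function
\[
u(s)=\inf\{x\ge0:\ \varphi(x)\ge0\text{ and }\varphi(x)>\varphi(s)\},
\]
where $\inf\emptyset=\infty$. For $\VCG_r$ we have $u(s)=\max(r,s)$.

\begin{claim}\label{cl:payments}
Let $W'$ be the set of winners of a $\varphi$-auction on $\hv$, with any priority order, and let $\pi_i$ be their payments.
\begin{enumerate}
\item[(a)] If $i\in W'\cap W$, then $\pi_i\le u(t_i)$. If moreover $\hat v_i<u(t_i)$, then $\pi_i\le t_i$.
\item[(b)] There is an injection $\iota:W'\setminus W\to W\setminus W'$ with $\pi_j\le v_j\le t_{\iota(j)}$ for all $j$.
\end{enumerate}
\end{claim}

\begin{proof}
(a) Suppose that $i$ bids $x>u(t_i)$. He is not discarded, and every bidder $j$ ahead of him has $\varphi(\hat v_j)\ge\varphi(x)>\varphi(t_i)$, so $v_j>t_i$. These bidders do not span $i$, and he wins. Hence $\pi_i\le u(t_i)$. Now let $\hat v_i<u(t_i)$. Since $i$ wins, $\varphi(\hat v_i)\ge0$, and therefore $\varphi(\hat v_i)\le\varphi(t_i)$. So he also wins with the bid $t_i$.

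(b) For $J\subseteq W'\setminus W$, let $\Gamma(J)$ be the set of $i\in W\setminus W'$ such that $W-i+j$ is a basis for some $j\in J$. The independent set $J\cup(W\cap W')$ is spanned by $\Gamma(J)\cup(W\cap W')$, so $|\Gamma(J)|\ge|J|$. Hall's marriage theorem gives an injection $\iota$ such that $W-\iota(j)+j$ is a basis for each $j$. Now apply Claim~\ref{cl:greedy}(b).
\end{proof}

This leads to our central definition. For $k\ge2$ bidders with floors $\bt$ and bids $\bv\ge\bt$, the \emph{floor benchmark} is
\[
f_{\bt}(\bv)=\max_{0\le r\le v_{(2)}}X_r(\bv),\qquad\text{where}\quad X_r(\bv)=\sum_{i:\,v_i\ge r}\max(r,t_i).
\]
It is nondecreasing in $\bv$ and is at least $X_0=\sum_i t_i$. When all floors are equal, it is $\FT$.

\begin{claim}\label{cl:reduction}
For every bid vector, $\Res(\bv)\le f_{\bt}(\bv_W)$.
\end{claim}

\begin{proof}
Run $\VCG_r$ on $\hv$. We may assume $r\le v_{(2)}$, as otherwise nobody wins. A winner $i\in W$ has $v_i\ge r$ and pays at most $\max(r,t_i)$. A winner $j\notin W$ has $r\le v_j\le t_{\iota(j)}\le v_{\iota(j)}$, so he pays at most the term of $\iota(j)$ in $X_r(\bv_W)$. The revenue is therefore at most $X_r(\bv_W)$. If $r$ is at most the second highest bid in $W$, we are done. Otherwise, Claim~\ref{cl:greedy}(d) gives $X_r(\bv_W)=t_i\le X_0(\bv_W)$ for some $i\in W$.
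\end{proof}

\section{A Simple Example}

Consider $k\ge3$ different goods, one unit of each. Two bidders want the first good, and both bid $k-1$. Each remaining good has a single bidder, who bids $1$. This is a partition matroid of rank $k$, and
\[
\bv_W=(k-1,1,\dots,1),\qquad \bt=(k-1,0,\dots,0).
\]
VCG without a reserve earns $k-1$, and $\FT(\bv_W)=k$. The reserve $r=1$ earns $2(k-1)$, because it profits from competition for the first good and from the reserve on the others.

The general bound $f_{\bt}\le\sum_i t_i+\FT$ is thus nearly tight. This bound suggests running VCG with probability $1/(\lambda_k+1)$ and an optimal auction for $\FT$ otherwise, which gives the ratio $\lambda_k+1$. To reach $\lambda_k$ we must treat the floor benchmark as a whole.

For rank $2$ this is easy. We offer each bidder in $W$ the larger of his floor and the other's bid. If $v_1\ge v_2$, then bidder $1$ pays $\max(v_2,t_1)$, which is at least half of $f_{\bt}(\bv)=v_2+\max(v_2,t_1)$. For higher ranks we turn to Theorem~\ref{th:cgl}.

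\section{The Floor Benchmark is Attainable}

\begin{theorem}\label{th:floors}
For every $k\ge2$ and $\bt\in\R_{\ge0}^k$, there is a truthful digital goods auction whose expected revenue is at least $f_{\bt}(\bv)/\lambda_k$ for all $\bv\ge\bt$.
\end{theorem}

This implies Theorem 1. The upper bound follows from Claims~\ref{cl:lift} and~\ref{cl:reduction}. For the lower bound, fix a basis $B$ and let all other bidders bid $0$. Then $\Res(\bv)\ge\FT(\bv_B)$, and a truthful auction for the matroid induces a truthful digital goods auction for $B$ with the same revenue. By Theorem~\ref{th:ghks} its ratio is at least $\lambda_k$.

We first assume that all floors are positive, and let $\Omega_{\bt}=\{\bv:\bv\ge\bt\}$. After normalization, the restriction of $w$ to $\Omega_{\bt}$ is the product of equal-revenue distributions with floors $\bt$. We write $\Pr_{\bt}$ and $\E_{\bt}$ for this distribution.

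The family of floor benchmarks is closed under removing the lowest bid. Suppose that bidder $j$ has the lowest bid $m$, and let $\bz=\bv_{-j}$. Put
\[
t'_i=\max(m,t_i)\quad(i\ne j),\qquad T'=\sum_{i\ne j}t'_i.
\]
The best reserve $r\le m$ is $r=m$, and it earns $T'+m$. A reserve $r>m$ earns the same from $\bv$ with floors $\bt$ as from $\bz$ with floors $\bt'$. Hence
\begin{equation}\label{eq:recursion}
f_{\bt}(\bv)=
\begin{cases}
T'+m&\text{for two bidders,}\\
\max\big(T'+m,\ f_{\bt'}(\bz)\big)&\text{for three or more.}
\end{cases}
\end{equation}
Moreover, under $\Pr_{\bt}$ and conditioned on $j$ and $m$, the vector $\bz$ has the distribution $\Pr_{\bt'}$.

For $n\ge2$ independent equal-revenue bids with floor $1$, define the nondecreasing function
\[
\psi_n(x)=\Pr\big[\FT<n+x\big].
\]
The following identity is implicit in~\cite{CGL14}.

\begin{claim}\label{cl:increment}
$\int_0^1\psi_n(x)\diff x=n(\lambda_{n+1}-\lambda_n)$.
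\end{claim}

\begin{proof}
Let $F_n$ be the value of $\FT$ on $n$ such bids. The lowest of $n+1$ bids has mean $(n+1)/n$. Conditioning on it and using \eqref{eq:recursion}, we get $\E[F_{n+1}]=\frac{n+1}{n}\E[\max(n+1,F_n)]$. By Theorem~\ref{th:ghks}, $\E[\max(n+1,F_n)]=n\lambda_{n+1}$ and $\E[F_n]=n\lambda_n$. The difference is $\E[(n+1-F_n)^+]$, which equals the integral because $F_n\ge n$.
\end{proof}

The next claim is the new ingredient. It says that the benchmark is most likely to stay close to the sum of the floors when the floors are equal and as low as allowed. We prove it in Section~\ref{sec:comparison}.

\begin{claim}\label{cl:comparison}
Consider $n\ge2$ bidders whose floors are all at least $a>0$, and let $T=\sum_i t_i$. For every $\sigma\ge0$,
\[
\Pr_{\bt}\big[f_{\bt}<T+\sigma\big]\le\psi_n(\sigma/a).
\]
Equality holds when all floors equal $a$.
\end{claim}

With these two claims we can verify the condition for attainability.

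\begin{claim}\label{cl:hall}
For $k\ge2$ positive floors and every upward closed Borel set $S\subseteq\Omega_{\bt}$,
\begin{equation}\label{eq:hall}
\int_S f_{\bt}\diff w\le\lambda_k\sum_{i=1}^k w(S_{\pr{i}}).
\end{equation}
\end{claim}

\begin{proof}
We use induction on $k$, for all floors at once. Let $k=2$. Where $v_1\ge v_2$, we have $f_{\bt}\le2\max(v_2,t_1)$ and $v_1\ge\max(v_2,t_1)$. For fixed $v_2$, the integral of $f_{\bt}/v_1^2$ over these $v_1$ is at most $2$. So this part of $S$ contributes at most $2w(S_{\pr{1}})$, and the other part contributes at most $2w(S_{\pr{2}})$.

Now let $k=n+1$ with $n\ge2$. Fix the lowest bidder $j$ and his bid $m\ge t_j$, and let
\[
S'=S^{j,m}=\{\bz\in\Omega_{\bt'}:\ (v_j=m,\ \bv_{-j}=\bz)\in S\}.
\]
This set is upward closed. By \eqref{eq:recursion}, the benchmark on it equals $f_{\bt'}(\bz)+\Delta(\bz)$, where
\[
\Delta(\bz)=\big(T'+m-f_{\bt'}(\bz)\big)^+
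\]
is nonincreasing and takes values in $[0,m]$. All floors in $\bt'$ are at least $m$, so Claims~\ref{cl:comparison} and~\ref{cl:increment} give
\[
\E_{\bt'}[\Delta]=\int_0^m\Pr_{\bt'}\big[f_{\bt'}<T'+\sigma\big]\diff\sigma
\le\int_0^m\psi_n(\sigma/m)\diff\sigma=mn(\lambda_{n+1}-\lambda_n).
\]
Under a product distribution, a nonincreasing function and the indicator of an upward closed set are negatively correlated (the Harris--FKG inequality~\cite{Har60,FKG71}). Also, $m\cdot w(S')\le w(S'_{\pr{i}})$ for each $i\ne j$, since $z_i\ge m$ on $S'$. Therefore
\[
\int_{S'}\Delta\diff w\le\E_{\bt'}[\Delta]\cdot w(S')\le(\lambda_{n+1}-\lambda_n)\sum_{i\ne j}w(S'_{\pr{i}}).
\]
Adding the induction hypothesis for $f_{\bt'}$ and $S'$, we obtain
\[
\int_{S^{j,m}}(f_{\bt'}+\Delta)\diff w\le\lambda_{n+1}\sum_{i\ne j}w\big(S^{j,m}_{\pr{i}}\big).
\]
We integrate this against $\mathrm{d}m/m^2$ and sum over $j$. Ties have measure zero, so the left side becomes $\int_S f_{\bt}\diff w$. On the right side, fix $i$. The term of $j$ is the measure of a set of vectors in $S_{\pr{i}}$ whose lowest coordinate is $j$. For different $j$ these sets are disjoint up to ties, so their measures add up to at most $w(S_{\pr{i}})$. This proves \eqref{eq:hall}.
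\end{proof}

\subsection{Equal Floors are the Worst Case}\label{sec:comparison}

\begin{proof}[Proof of Claim~\ref{cl:comparison}]
Scaling the floors, the bids and $\sigma$ together, we may assume $a=1$. The statement about equality is then the definition of $\psi_n$. We prove the inequality by induction on $n$. We set $\psi_1\equiv1$, so that the argument below also covers the base case $n=2$.

Let $j$ be the lowest bidder and $m$ his bid, and let
\[
\theta=\sum_{i=1}^n(m-t_i)^+
\]
be the gain from raising the reserve from $0$ to $m$. Thus $T'+m=T+\theta$. By \eqref{eq:recursion}, the event $f_{\bt}<T+\sigma$ occurs exactly when $\theta<\sigma$ and, if $n\ge3$,
\[
f_{\bt'}(\bz)<T'+(m+\sigma-\theta).
\]
The floors $\bt'$ are at least $m$. By the induction hypothesis, the probability of the event given $j$ and $m$ is at most
\[
\ind[\theta<\sigma]\cdot\psi_{n-1}\Big(1+\frac{\sigma-\theta}{m}\Big).
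\]
Since every $t_i\ge1$, we have $\theta\le n(m-1)$, that is, $m\ge1+\theta/n$. Hence
\begin{equation}\label{eq:g}
\Pr_{\bt}\big[f_{\bt}<T+\sigma\big]\le\E_{\bt}[g(\theta)],
\qquad\text{where}\quad
g(y)=\ind[y<\sigma]\cdot\psi_{n-1}\Big(1+\frac{\sigma-y}{1+y/n}\Big).
\end{equation}
The function $g$ is nonincreasing and does not depend on $\bt$. When all floors equal $1$, all $t'_i$ equal $m$ and $m=1+\theta/n$. In that case \eqref{eq:g} is an equality, and both sides are $\psi_n(\sigma)$.

It remains to show that $\theta$ is stochastically smallest when all floors equal $1$. Fix $y>0$. Let $x$ be the unique number with $\sum_i(x-t_i)^+=y$, and put $d_i=(x-t_i)^+$. Then $\theta>y$ exactly when all bids exceed $x$. Using $t_i\ge1$ and the inequality of arithmetic and geometric means, we get
\[
\Pr_{\bt}[\theta>y]=\prod_{i=1}^n\frac{1}{1+d_i/t_i}\ge\prod_{i=1}^n\frac{1}{1+d_i}\ge\Big(1+\frac yn\Big)^{-n}.
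\]
Both inequalities are equalities when all floors equal $1$. Since $g$ is nonincreasing, we conclude that $\E_{\bt}[g(\theta)]\le\psi_n(\sigma)$.
\end{proof}

\subsection{Arbitrary Floors and Bids}

\begin{proof}[Proof of Theorem~\ref{th:floors}]
For $x\ge0$, let $\rd{x}$ denote the largest point of $\Lambda$ that is at most $\max(x,1)$.

Suppose first that $\bt\in\Lambda^k$. Define $f$ on $\Lambda^k$ to be $f_{\bt}$ on the vectors $\bb\ge\bt$ and $0$ elsewhere. It is nondecreasing. Given an upward closed set $S\subseteq\Lambda^k$, let $\tilde S=\{\bv\in\Omega_{\bt}:\rd{\bv}\in S\}$. By Claim~\ref{cl:hall},
\[
\sum_{\bb\in S}\omega(\bb)f(\bb)\le\int_{\tilde S}f_{\bt}\diff w
\le\lambda_k\sum_i w(\tilde S_{\pr{i}})
\le\lambda_k\sum_i\sum_{\bb_{-i}\in S_{\pr{i}}}\omega(\bb_{-i}).
\]
So $f$ is $\lambda_k$-attainable on $\Lambda^k$ by Theorem~\ref{th:cgl}.

For general $\bt$ we use compactness. An auction assigns to each pair $(i,\bv_{-i})$ a probability measure on $[0,\infty]$. With the product of the weak topologies, the set of auctions is compact. The function $p\mapsto p\cdot\ind[p\le v_i]$ is bounded and upper semicontinuous. Hence, for each $\bv\ge\bt$ and $\eta>0$, the auctions that earn at least $f_{\bt}(\bv)/\lambda_k-\eta$ on $\bv$ form a closed set. It suffices to show that any finitely many of these sets intersect.

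Fix finitely many vectors $\bv\ge\bt$ and some $\eta>0$. Scaling everything up, we may assume $\eta\ge2k$. Given $\delta$, choose $N$ so that $\Lambda$ extends beyond all of these bids. Run the auction for the floors $\rd{\bt}$ on the bids $\rd{\bv}$. A bidder with $v_i\ge1$ accepts every price that $\rd{v_i}$ accepts, and on any other bidder we lose at most $1$. Replacing the best reserve $r$ by $\rd{r}$ shows that $f_{\rd{\bt}}(\rd{\bv})\ge f_{\bt}(\bv)/(1+\delta)$. The revenue on $\bv$ is therefore at least
\[
\frac{f_{\bt}(\bv)}{(1+\delta)\lambda_k}-k .
\]
For small $\delta$ this is at least $f_{\bt}(\bv)/\lambda_k-\eta$ on each of the given vectors.
\end{proof}

\section{Ironed Auctions}

In this section we prove Theorem 2. For rank $1$ we have $\G(\bv)\le v_{(2)}$, and the second price auction suffices. For rank at least $2$ we keep the notation of Section~\ref{sec:reduction}. We order the bidders of $W$ by decreasing floor, breaking ties by priority.

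\begin{claim}\label{cl:ironing}
For every bid vector, $\G(\bv)\le\sum_{i\in W}t_i+\MT(\bv_W)$.
\end{claim}

\begin{proof}
Consider a $\varphi$-auction on $\hv$ with winners $W'$ and payments $\pi_i$. Let $y$ be the second highest bid in $W$, and put $p_i=\min(u(t_i),y)$ for $i\in W$. Since $u$ is nondecreasing, these prices are admissible in the definition of $\MT(\bv_W)$. For $i\in W\cap W'$ there are three cases.
\begin{itemize}
\item If $\hat v_i>y$, then Claim~\ref{cl:greedy}(d) with $s=\hat v_i$ gives $\pi_i\le\hat v_i\le t_i$.
\item If $\hat v_i<u(t_i)$, then $\pi_i\le t_i$ by Claim~\ref{cl:payments}(a).
\item Otherwise $u(t_i)\le\hat v_i\le y$, and Claim~\ref{cl:payments}(a) gives $\pi_i\le u(t_i)=p_i\le v_i$.
\end{itemize}
In each case $\pi_i\le t_i+p_i\ind[v_i\ge p_i]$. By Claim~\ref{cl:payments}(b), the bidders in $W'\setminus W$ pay at most $\sum_{i\in W\setminus W'}t_i$ in total. Adding these bounds proves the claim.
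\end{proof}

The order on $W$ depends only on $W$ and $\bt$. By Theorem~\ref{th:bkk} and Claim~\ref{cl:lift}, some truthful auction for the matroid earns at least $\MT(\bv_W)/c$. We run it with probability $c/(c+1)$ and run $\VCG_0$ otherwise. By Claim~\ref{cl:ironing} the expected revenue is at least $\G(\bv)/(c+1)$, which proves Theorem 2.

\section{Downward-Closed Environments}

Since $\Res\le\G$, Theorem 3 follows from Claims~\ref{cl:upper}, \ref{cl:markets} and~\ref{cl:matching} below.

\begin{claim}\label{cl:upper}
Every environment of rank at most $k$, where $k\ge3$, admits a truthful auction with competitive ratio $\ln k+\ln\ln k+O(1)$ with respect to $\G$.
\end{claim}

\begin{proof}
Let $\OPT(\bv)$ be the largest total value of a feasible set, and let $O_i$ be the largest total value of a feasible set without $i$. Since no winner pays more than his bid, $\G(\bv)\le\OPT(\hv)$. Let $W$ and $t_i$ be the winners and thresholds of $\VCG_0$.

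Put $\varepsilon=1/\ln k$ and $Z=\ln(k/\varepsilon)+2$. Draw $\xi$ with density $1/(Z\xi)$ on $[\varepsilon/k,1]$ and an atom of mass $2/Z$ at $1$. Serve $i$ if $i\in W$ and $v_i\ge\xi O_i$, and charge him $\max(t_i,\xi O_i)$. This auction is truthful.

Suppose that $v_i>O_i$ for some $i$. Then $i\in W$, he is the highest bidder, and $v_{(2)}\le O_i$. So $\OPT(\hv)\le2O_i$, and the atom alone earns $2O_i/Z$. Otherwise, every $i\in W$ pays at least $(v_i-\varepsilon O_i/k)/Z$ in expectation. As $|W|\le k$ and $O_i\le\OPT(\bv)$, the total is at least $(1-\varepsilon)\OPT(\bv)/Z$. In both cases the ratio is at most $Z/(1-\varepsilon)$.
\end{proof}

For the lower bounds we use the discrete equal-revenue distribution $\mathcal{E}_h$ on $\{1,\dots,h\}$, given by $\Pr[v\ge j]=1/j$. Its mean is the harmonic number $H_h$, and its second moment is at most $2h$. If $v_i\sim\mathcal{E}_h$ is independent of the other bids, then in every deterministic truthful auction
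\begin{equation}\label{eq:er}
\E[\text{payment of }i]\le h\cdot\Pr[v_i=h\text{ and }i\text{ wins}]\le1.
\end{equation}
To see this, fix the other bids. If $i$ loses with the bid $h$, he never pays. Otherwise the middle term is $1$, and no price earns more than $1$ from $\mathcal{E}_h$. Averaging extends \eqref{eq:er} to randomized auctions. For any distribution of bids, the competitive ratio is at least the expected benchmark divided by the expected revenue.

\subsection{Two Markets}

Suppose that the bidders are split into markets $A$ and $B$, and that a set is feasible if it lies within one market. When the markets are nearly tied, every VCG winner pays nearly his value. With independent bids such a tie is rare. The benchmark, however, chooses its reserve after seeing the bids, and it can use the reserve to create a tie.

\begin{claim}\label{cl:markets}
For all large $k$ there is a two-market environment of rank $k$ in which every truthful auction has competitive ratio at least $\ln k-3\ln\ln k-O(1)$ with respect to $\Res$.
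\end{claim}

\begin{proof}
Let $L=\ln k$. Let $d$ and $h$ be the integer parts of $k/L$ and $k/L^3$, and let $n=k-4d-1$. The bidders are as follows.
\begin{itemize}
\item Each market has $n$ random bidders, with independent values drawn from $\mathcal{E}_h$.
\item Each market has one bidder of value $h$. This ensures that $\hv=\bv$.
\item Market $A$ has $d$ more bidders of value $1$.
\item Market $B$ has $4d$ more bidders, with fixed values $1>s_1>\dots>s_{4d}>1/2$.
\end{itemize}

\emph{The benchmark.} Let $\Sigma_A$ and $\Sigma_B$ be the total values of the random bidders in the two markets. By Chebyshev's inequality, both differ from $nH_h$ by less than $d/2$ with probability at least $1-16nh/d^2=1-O(1/L)$. Assume that this happens, and put $s_0=1$. Under the reserve $s_j$, market $A$ leads market $B$ by
\[
\ell_j=\Sigma_A-\Sigma_B+d-(s_1+\dots+s_j).
\]
We have $0<\ell_0<2d$ and $\ell_{4d}<0$, and each step lowers $\ell_j$ by less than $1$. So $0<\ell_j<1$ for some $j$. With this reserve VCG serves all of $A$, and each bidder of $A$ would lose if he lowered his bid by more than $\ell_j$. Hence $\Res(\bv)\ge\Sigma_A-n$, and
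\[
\E[\Res]\ge\big(1-O(1/L)\big)\big(n(H_h-1)-d/2\big).
\]

\emph{The revenue.} Let $N_A$ and $N_B$ count the random bidders of value $h$ in the two markets. They are independent, with mean $n/h$ and variance at most $n/h$. Only one market is served, so by \eqref{eq:er} the random bidders pay in expectation at most
\[
h\cdot\E[\max(N_A,N_B)]=n+\frac h2\,\E|N_A-N_B|\le n+\sqrt{nh}.
\]
The other bidders pay at most $h+4d$. The expected revenue of any truthful auction is thus at most $n(1+O(1/L))$.

Dividing, we find that the ratio is at least $(1-O(1/L))(H_h-O(1))=\ln k-3\ln\ln k-O(1)$.
\end{proof}

\subsection{Matchings}

Now let the bidders be the edges of a bipartite graph, and let the feasible sets be its matchings. Here the freedom to choose $\varphi$ lets the benchmark charge each valuable bidder a personal price.

\begin{claim}\label{cl:matching}
For every $n\ge2$ there is a bipartite matching environment of rank $2n$ in which every truthful auction has competitive ratio at least $H_n-1$ with respect to $\G$.
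\end{claim}

\begin{proof}
Take $n$ disjoint paths with three edges each. The middle edges have independent values $v_1,\dots,v_n$ drawn from $\mathcal{E}_n$. The outer edges of path $i$ have the fixed values $a_i=\varepsilon i$ and $b_i=\varepsilon(2n+1-i)$, where $0<\varepsilon<1/(2n)$. Thus
\[
a_1<\dots<a_n<b_n<\dots<b_1<1.
\]
By \eqref{eq:er}, every truthful auction earns at most $n+\varepsilon n(2n+1)$ in expectation.

Let $K=n(2n+1)$. Given the bids, define
\[
\varphi(a_i)=in+\hat v_i,\qquad\varphi(b_i)=K-in,\qquad\varphi(x)=K+x\quad\text{for }x\ge1.
\]
Since $1\le\hat v_i\le n$, these values are nondecreasing in the argument. We extend $\varphi$ to a nondecreasing step function on $[0,1)$ with values in $[0,K]$. Now $\varphi(a_i)+\varphi(b_i)=\varphi(\hat v_i)$ for every $i$. If the middle edges have the highest priority, each of them wins on $\hv$ and would lose with any lower bid. Hence $\G(\bv)\ge\sum_i\hat v_i\ge\sum_i v_i-n$, and $\E[\G]\ge n(H_n-1)$. Letting $\varepsilon\to0$ proves the claim.
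\end{proof}

\section{Concluding Remarks}

Against the reserve benchmark, a matroid constraint costs a prior-free seller nothing beyond the loss already present for digital goods. A general downward-closed constraint can cost a logarithmic factor. So some change of the model or of the benchmark, such as the one made in~\cite{HY11}, is necessary for constant ratios in general.

Several questions remain. We have not determined the optimal constant for $\G$ in matroids, and the constant in Theorem 2 is inherited from~\cite{BKK13}. A related problem is the conjecture of~\cite{CGL15} that the envy-free benchmark for multi-unit auctions admits the ratio $\lim_k\lambda_k$. That benchmark involves ironing, and Theorem 1 does not resolve the conjecture. We also do not know whether $\Res$ admits a constant ratio for the intersection of two matroids. Finally, Theorem 1 is an existence result, and it would be interesting to have an efficient auction with the same guarantee.

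\end{document}
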